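\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Prim}{\mathrm{Prim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Twisted moments over large finite fields]{The conjecture of Balasubramanian, Conrey and Heath-Brown over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balasubramanian, Conrey and Heath-Brown conjectured an asymptotic for the second moment of the Riemann zeta function twisted by an arbitrary Dirichlet polynomial of length $T^\theta$, for every $\theta<1$. We prove the function field analogue in the limit of a large constant field. We obtain the same range for all even moments, and for all polynomial statistics of the zeros.
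\end{abstract}
\maketitle

\section{Introduction}

The mean value theorem evaluates the mean square of a Dirichlet polynomial on $[0,T]$, whatever its coefficients, provided that its length is a little less than $T$. Mollification, amplification and resonance all ask for the same thing with a factor of $|\zeta|^2$ inserted. Let $A(s)=\sum_{h\le T^\theta}a_hh^{-s}$ with $a_h\ll h^\epsilon$. Balasubramanian, Conrey and Heath-Brown \cite{bch} proved for $\theta<\half$ that
\begin{align}
\label{bch} \int_0^T|\zeta A(\thalf+it)|^2\,dt=T\sum_{h,k}\frac{a_h\overline{a_k}}{[h,k]}\Big(\log\frac{T(h,k)^2}{2\pi hk}+2\gamma-1\Big)+o(T),
\end{align}
and conjectured that this holds for all $\theta<1$. The conjecture implies the Lindel\"of Hypothesis, and is not known to follow from the Riemann Hypothesis.

A reciprocity relation of Khan \cite{kha} makes the obstacle visible. For primes $h\asymp k$, the second moment twisted by $(h/k)^{it}$ is essentially its expected value plus a dual moment of Dirichlet $L$-functions. The dual term should be about $T^\half$, so it overtakes the main term when $h>T^\half$. Beyond that point, \eqref{bch} asserts that the dual terms cancel against every choice of coefficients. Conrey \cite{con} reached $\theta<\frac47$ for coefficients built from the M\"obius function. For arbitrary coefficients, Bettin, Chandee and Radziwi\l\l\ \cite{bcr} reached $\theta<\frac{17}{33}$, and Pascadi \cite{pas} has recently reached $\theta<\frac{207}{389}=0.532\ldots$. For Dirichlet $L$-functions of prime modulus, Bui, Pratt, Robles and Zaharescu \cite{bprz} obtained the exponent $\frac{51}{101}$. All of these rest on bounds for sums of Kloosterman fractions. Our goal is to prove the whole range $\theta<1$ in the function field model of the problem, by a different method.

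Let $\cM$ be the set of monic polynomials in $\F_q[x]$, let $\cM_j$ consist of those of degree $j$, and write $|f|=q^{\deg f}$. Let $G$ be the multiplicative group $1+u\F_q[u]$ modulo $u^{d+1}$, of order $T=q^d$. For a character $\chi$ of $G$ put $\chi(f)=\chi(f^*)$, where $f^*=u^{\deg f}f(1/u)$. The functions $\chi(f)|f|^{-it}$ are constant on short intervals and are the analogues of $h^{-it}$; see \cite{kr} and \cite{saw}. We call $\chi$ primitive if it is non-trivial on $1+\F_qu^d$. In that case, by Weil's Riemann Hypothesis,
\[
L(s,\chi)=\sum_{f\in\cM}\frac{\chi(f)}{|f|^s}=\det(1-q^{\half-s}\Theta_\chi),\qquad \Theta_\chi\in U(n),\qquad n=d-1.
\]
The analogue of $\frac1T\int_0^T$ is
\[
\E=\frac1T\summ_{\chi}\ \frac{\log q}{2\pi}\int_0^{2\pi/\log q}dt,
\]
where the sum is over primitive characters. For complex numbers $a_h$ we write
\[
A(s,\chi)=\sum_{\substack{h\in\cM\\ \deg h\le N}}\frac{a_h\chi(h)}{|h|^s},\qquad \|a\|^2=\sum_h\frac{|a_h|^2}{|h|}.
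\]

\begin{theorem}\label{main}
Let $d\ge6$ and $N\le d-4$. For every prime power $q$ and all complex numbers $a_h$, we have
\begin{multline}
\label{thmline} \E\,|L(\thalf+it,\chi)A(\thalf+it,\chi)|^2\\
=\sum_{h,k}\frac{a_h\overline{a_k}}{|[h,k]|}\log_q\frac{T|(h,k)|^2}{|hk|}+O_{d,\epsilon}\big(q^{-\half+\epsilon}\|a\|^2\big).
\end{multline}
\end{theorem}

\noindent The length of $A$ is $T^{N/d}$, so any given $\theta<1$ is covered once $d\ge\max(6,\frac{4}{1-\theta})$. The coefficients may depend on $q$ in any way. The range cannot be enlarged by much: in Section \ref{sharp} we show that \eqref{thmline} is false for $N=d-1$ when $d$ is odd.

The Riemann Hypothesis shows only that the left hand side of \eqref{thmline} is $O_d(\|a\|^2)$. Nor can one proceed twist by twist. Even an error of $T^{-\half}$ for each pair $h,k$ would add up to $q^NT^{-\half}\|a\|^2$, so $\theta=\half$ is a barrier here as it is over the integers.

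Our method allows any polynomial statistic of the zeros in place of $|L|^2$. For a partition $\lambda$ with $m_r$ parts equal to $r$, let $|\lambda|=\sum rm_r$, $z_\lambda=\prod r^{m_r}m_r!$ and $\xi_\lambda=\prod\xi_r^{m_r}$. Put $P_r(U)=-\tr U^r$. For a class function $\phi$ on $U(n)$, define $\kappa_\phi(\lambda,\mu)$ by the identity of formal power series
\begin{align}
\label{kappa} \sum_{\lambda,\mu}\kappa_\phi(\lambda,\mu)\frac{\xi_\lambda\eta_\mu}{z_\lambda z_\mu}=\int_{U(n)}\phi(U)\exp\Big(\sum_{r\ge1}\frac{\xi_rP_r(U)+\eta_r\overline{P_r(U)}-\xi_r\eta_r}{r}\Big)dU,
\end{align}
where $dU$ is Haar probability measure. Let $\lambda(f)$ be the partition formed by the degrees of the prime factors of $f$, with multiplicity.

\begin{theorem}\label{general}
Let $d\ge6$ and $N\le d-4$, and let $\phi$ be a finite linear combination of irreducible characters of $U(n)$. Write $h'=h/(h,k)$ and $k'=k/(h,k)$. For every prime power $q$ and all complex numbers $a_h$, we have
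\begin{multline}
\label{genline} \E\,\phi(q^{-it}\Theta_\chi)|A(\thalf+it,\chi)|^2\\
=\sum_{h,k}\frac{a_h\overline{a_k}}{|[h,k]|}\,\kappa_\phi\big(\lambda(h'),\lambda(k')\big)+O_{d,\phi,\epsilon}\big(q^{-\half+\epsilon}\|a\|^2\big).
\end{multline}
\end{theorem}

\noindent The choice $\phi(U)=|\det(1-U)|^{2m}$ gives the twisted $2m$-th moment, with the same length of twist for every $m$. The case $A=1$ is essentially the equidistribution theorem of Katz \cite{katwitt}.

Theorem \ref{general} also determines how much an amplifier or resonator can achieve. In practice one takes $a_h$ to be a factorization function, meaning that it depends only on the degrees and multiplicities of the prime factors of $h$. We find that no other choice does better.

\begin{corollary}\label{cor}
In Theorem \ref{general}, suppose that $\phi$ is real. Let $m_-$ and $m_+$ be the least and greatest values of $\int\phi|S|^2dU/\int|S|^2dU$, as $S$ ranges over the non-zero symmetric polynomials of degree at most $N$ in the eigenvalues of $U$. Then the least and greatest values of
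\[
\|a\|^{-2}\,\E\,\phi(q^{-it}\Theta_\chi)|A(\thalf+it,\chi)|^2
\]
over all $a\neq0$ are $m_-+O(q^{-\half+\epsilon})$ and $m_++O(q^{-\half+\epsilon})$. Up to this error, both are attained by factorization functions.
\end{corollary}

\noindent For $\phi(U)=|\det(1-U)|^{2m}$ we have $m_->0$. So our formulae for the moments are true asymptotics as $q\to\infty$, uniformly over all non-zero $a$.

We do not improve the range of \eqref{bch} for the Riemann zeta function itself. Our implied constants depend on $d$, so we also say nothing about the regime in which $q$ is fixed and $d\to\infty$.

We borrow three ideas. The dictionary between factorization functions and symmetric functions of $\Theta_\chi$ is that of Rodgers \cite{rod}. The determination of a monodromy group from its eighth moment was proposed by Larsen and developed by Katz \cite{katmmp}. It rests on a theorem of Guralnick and Tiep \cite{gt}, which uses the classification of finite simple groups. Finally, iterating an operator in order to replace arbitrary functions by algebraic ones is in the spirit of Tao's spectral proof of the algebraic regularity lemma \cite{tao}.

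\section{Sketch}

Suppose that $A$ has norm one and is supported in a single degree $N$. The shortest sum over primes is
\[
q^{-\half}\sum_{z\in\F_q}\chi(x-z)=-\tr\Theta_\chi.
\]
Suppose first that $A$ is orthogonal to all products of this sum with Dirichlet polynomials of degree $N-1$. Orthogonality of characters then gives
\begin{align}
\label{few} \E\,|\tr\Theta_\chi|^{2m}|A|^2\le m!+o(1)\qquad\text{for } N+m\le d.
\end{align}
For a general weight $|A|^2$, a few such moments would say little. But suppose that $A$ is the trace of Frobenius on an irreducible local system $\cL$ on the space of characters, and let $V$ be the local system which gives $\Theta_\chi$. The left hand side of \eqref{few} then measures $\dim\End(V^{\otimes m}\otimes\cL)$. The case $m=4$ shows that the monodromy group of $V$ contains $SL_n$. The case $m=1$ shows that $V\otimes\cL$ is irreducible, and this forces $SL_n$ to act trivially on $\cL$. Thus $|A|^2$ is independent of the zeros.

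If $A$ is not orthogonal to the products above, we remove one prime sum and repeat. In the end $A$ is a Schur polynomial in $\Theta_\chi$ times a factor which is independent of the zeros, and the twisted moment becomes a matrix integral.

To reach arbitrary coefficients, we regard the error term as an operator $D$. Its norm is controlled by the trace of a high power of $D^*D$. Every vector met in computing this trace comes from local systems, so each application of $D$ or $D^*$ saves $q^\half$.

\section{Proof of Theorem \ref{general}}

\subsection{Set up}
Inner products are linear in the first variable. Let $\cS=\mathbb{C}[P_1,P_2,\ldots]$ be the ring of symmetric functions, where $P_r$ is minus the $r$-th power sum, and let $\cS_N$ be the part of degree at most $N$. We use the following facts from \cite[Chapter I]{mac}. For the inner product $\langle P_\lambda,P_\mu\rangle=z_\lambda1_{\lambda=\mu}$, the Schur functions $s_\mu$ are orthonormal, and multiplication by $P_r$ has adjoint $P_r^*=r\,\partial/\partial P_r$. The elements $Z_r=\sum_{|\lambda|=r}P_\lambda/z_\lambda$ are $(-1)^r$ times the elementary symmetric functions. They generate $\cS$, and $\det(1-U)=\sum_rZ_r(U)$.

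Let $\cH_j=\ell^2(\cM_j)\subset\ell^2(\cM)$. Let $\Lambda$ be the von Mangoldt function, and let $c_r:\cH_j\to\cH_{j+r}$ be Dirichlet convolution with $q^{-r/2}\Lambda1_{\cM_r}$. For $S\in\cS$, let $S(c)$ be obtained by substituting $c_r$ for $P_r$. By the Euler product, $Z_r(c)$ is convolution with $q^{-r/2}1_{\cM_r}$.

Give the character group $\widehat G$ its uniform probability measure, and define
\[
F_j:\cH_j\to L^2(\widehat G),\qquad F_j\alpha(\chi)=\sum_{f\in\cM_j}\alpha(f)\chi(f).
\]
For $j\le d$ this is an isometry, because $f\mapsto f^*$ embeds $\cM_j$ in $G$. We extend all functions of $\Theta=\Theta_\chi$ by zero to imprimitive characters. The Euler product gives $P_r(\Theta_\chi)=q^{-r/2}\sum_{f\in\cM_r}\Lambda(f)\chi(f)$. Hence, for $S$ homogeneous of degree $r$,
\begin{align}
\label{mult} F_{j+r}S(c)\alpha=S(\Theta)F_j\alpha\qquad\text{at every primitive character.}
\end{align}
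If $j+r<d$, then orthogonality modulo $u^d$ shows that the imprimitive characters carry exactly $1/q$ of the squared norm of the left hand side. So
\begin{align}
\label{mult2} \|F_{j+r}S(c)\alpha-S(\Theta)F_j\alpha\|=q^{-\half}\|S(c)\alpha\|\qquad(j+r<d).
\end{align}

Put $\alpha(h)=a_h|h|^{-\half}$, and let $\alpha_j$ be its restriction to $\cM_j$. Write $\phi=\sum_w\phi_w$, where $\phi_w$ is homogeneous of degree $w$, that is, $\phi_w(zU)=z^w\phi_w(U)$ for $|z|=1$. After integrating over $t$, the left hand side of \eqref{genline} equals
\begin{align}
\label{lhs} \sum_{j,j'\le N}\langle\phi_{j'-j}(\Theta)F_j\alpha_j,F_{j'}\alpha_{j'}\rangle.
\end{align}

\subsection{The main term as an operator}\label{secmain}

\begin{lemma}\label{comm}
The following hold in operator norm on $\cH_j$, with implied constants depending only on the degrees involved.

(i) We have $\|c_r\|\ll1$.

(ii) The operator $(z_\lambda z_\mu)^{-1}c_\mu c_\lambda^*$ is within $O(q^{-\half})$ of the matrix whose entry from $h$ to $k$ is $|h'k'|^{-\half}$ if $\lambda(h')=\lambda$ and $\lambda(k')=\mu$, and is zero otherwise.

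(iii) We have $c_r^*c_{r'}=c_{r'}c_r^*+r1_{r=r'}+O(q^{-\half})$.
\end{lemma}

\begin{proof}
A matrix with entries $O(B)$, and with at most $R$ non-zero entries in each row and $C$ in each column, has norm $O(B\sqrt{RC})$. A polynomial of bounded degree has $O(1)$ monic divisors. This gives (i).

Let $a=|\lambda|$ and $b=|\mu|$, and let $\Lambda_\lambda$ be the convolution of the functions $\Lambda1_{\cM_{\lambda_i}}$. The entry of $c_\mu c_\lambda^*$ from $h$ to $k$ is
\[
q^{-\frac{a+b}{2}}\sum_{h=ef,\ k=eg}\Lambda_\lambda(f)\Lambda_\mu(g).
\]
If $fg$ is squarefree then $f=h'$, $g=k'$ and $\Lambda_\lambda(f)=z_\lambda1_{\lambda(f)=\lambda}$, and likewise for $g$. So the two matrices in (ii) differ only at pairs $(ef,eg)$ with $\deg f=a$, $\deg g=b$ and $fg$ not squarefree. Among the pairs for which $g$ has a repeated factor or a factor in common with $f$, each $h$ has $O(q^{b-1})$ partners and each $k$ has $O(q^a)$. The case in which $f$ has a repeated factor is symmetric. This gives (ii).

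The entry of $c_r^*c_{r'}$ is $q^{-(r+r')/2}\sum_{hg=kf}\Lambda(f)\Lambda(g)$, with $\deg f=r$ and $\deg g=r'$. The terms with $(f,g)=1$ are the same as the corresponding terms of $c_{r'}c_r^*$, whose other terms we have just bounded. The terms with $f=g$ give the scalar $q^{-r}\sum_{f\in\cM_r}\Lambda(f)^2=r+O(q^{-\half})$. In the remaining terms, $f$ and $g$ are distinct powers of one prime, say with $r<r'$. Then each $h$ has $O(q^{r'/2})$ partners and each $k$ has $O(1)$, which gives (iii).
\end{proof}

Let $R$ be a non-commutative polynomial in the $P_r$ and $P_r^*$, and let $R(c)$ be the same polynomial in the $c_r$ and $c_r^*$. Using $P_r^*P_{r'}=P_{r'}P_r^*+r1_{r=r'}$, we may rearrange $R$, as an operator on $\cS$, into the form
\begin{align}
\label{normal} R=\sum_{\lambda,\mu}\frac{\kappa(\lambda,\mu)}{z_\lambda z_\mu}P_\mu P_\lambda^*.
\end{align}
By Lemma \ref{comm}, the rearrangement changes $R(c)$ by $O(q^{-\half})$ in bounded degree. In particular, let $\beta$ and $\beta'$ be vectors of bounded norm and degree such that $c_r^*\beta\to0$ and $c_r^*\beta'\to0$ as $q\to\infty$, for every $r$ occurring in $R$. Then only the constant term survives, and
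\begin{align}
\label{vac} \langle R(c)\beta,\beta'\rangle=\langle R1,1\rangle\langle\beta,\beta'\rangle+o(1).
\end{align}

The series $\sum_\lambda\xi_\lambda P_\lambda/z_\lambda=\exp(\sum_r\xi_rP_r/r)$ is an eigenvector of $P_r^*$ with eigenvalue $\xi_r$. So \eqref{normal} gives
\begin{align}
\label{symbol} \sum_{\lambda,\mu}\langle RP_\lambda,P_\mu\rangle\frac{\xi_\lambda\eta_\mu}{z_\lambda z_\mu}=\exp\Big(\sum_r\frac{\xi_r\eta_r}{r}\Big)\sum_{\lambda,\mu}\kappa(\lambda,\mu)\frac{\xi_\lambda\eta_\mu}{z_\lambda z_\mu}.
\end{align}
Thus the coefficients with $|\lambda|,|\mu|\le N$ determine, and are determined by, the form $\langle RS,S'\rangle$ on $\cS_N$. Now define
\[
M=\sum_{|\lambda|,|\mu|\le N}\frac{\kappa_\phi(\lambda,\mu)}{z_\lambda z_\mu}P_\mu P_\lambda^*.
\]
Comparing \eqref{symbol} with \eqref{kappa}, we get
\begin{align}
\label{Mform} \langle MS,S'\rangle=\int_{U(n)}\phi\,S\,\overline{S'}\,dU\qquad(S,S'\in\cS_N).
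\end{align}
By Lemma \ref{comm}(ii), the main term of \eqref{genline} is $\langle M(c)\alpha,\alpha\rangle+O(q^{-\half}\|a\|^2)$. Fix $j,j'\le N$, let $M_{j,j'}$ be the block of $M(c)$ from $\cH_j$ to $\cH_{j'}$, and put
\[
D=F_{j'}^*\,\phi_{j'-j}(\Theta)\,F_j-M_{j,j'}.
\]
Clearly $\|D\|\ll1$. In view of \eqref{lhs}, it remains to prove that
\begin{align}
\label{goal} \|D\|\ll_{d,\phi,\epsilon}q^{-\half+\epsilon}.
\end{align}

\subsection{Trace functions}\label{sectrace}
Let $K$ be the field for which we want \eqref{goal}, and let $q_0=|K|$. From now on $\F_q$ is its extension of degree $\nu$, so $q=q_0^\nu$, and limits are taken as $\nu\to\infty$. Until Section \ref{secarb}, implied constants may depend on everything except $\nu$. We say that a statement holds \emph{for good $\nu$} if it holds along some progression $\nu\equiv1\bmod m$. Finitely many such statements hold along a common progression.

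A \emph{power sum} is a finite sum $\omega=\sum b_i\gamma_i^\nu$ with $b_i\in\mathbb{C}$ and $|\gamma_i|\in q_0^{\mathbb{Z}/2}$. We use the following fact, which is seen by grouping terms according to $\gamma_i^m$ and taking the mean square of the largest groups.

\smallskip
\noindent $(*)$ \emph{If $\omega=o(B^\nu)$ along $\nu\equiv1\bmod m$, then the terms with $|\gamma_i|\ge B$ add up to zero for every such $\nu$, including $\nu=1$.}
\smallskip

Fix a prime $\ell\nmid q_0$ and an isomorphism $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$. A \emph{trace function} on a variety $X$ over $K$ is a family of functions on the sets $X(\F_q)$ which is a fixed complex linear combination of the Frobenius traces of finitely many mixed constructible $\overline{\mathbb{Q}}_\ell$-sheaves. By the Grothendieck--Lefschetz formula and Deligne's theorem \cite[3.3.1]{del}, this class is closed under products, pullbacks, summation over fibres and multiplication by $q^{\pm\half}$.

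We need the following construction of Katz \cite[\S\S2--3 and Lemma 4.1]{katwitt}; see also \cite[Definitions 1.2 and 2.1]{saw}. The set $\widehat G$ is identified with $\mathbb{A}^d(\F_q)$ in such a way that $\chi(f)$ is the trace function of a rank one lisse sheaf of finite order on $\mathbb{A}^d\times\cM_j$. The primitive characters form the complement $\Prim$ of a hyperplane. On $\Prim$ there is a lisse sheaf $V$ of rank $n$, normalized to be pure of weight zero, whose Frobenius at $\chi$ has the eigenvalues of $\Theta_\chi$. For an algebraic representation $\rho$ of $GL_n$, we write $V_\rho$ for the associated sheaf, and $V_\mu$ when $\rho$ has character $s_\mu$. It follows that $F_j$, $Z_r(c)$, $c_r$, $D$ and their adjoints all preserve trace functions.

Let $Y\subset\mathbb{A}^d$ be locally closed, smooth and geometrically connected over $K$. Let $\cL$ be a lisse sheaf on $Y$, pure of weight zero. Define $[\cL]\in L^2(\widehat G)$ to be $q^{(d-\dim Y)/2}$ times the trace function of $\cL$, extended by zero. Such a sheaf is geometrically semisimple \cite[3.4.1(iii)]{del}, and its dual has the complex conjugate trace function. If $\cL'$ is another such sheaf on $Y$, then isolating the top cohomology group and applying \cite[3.3.1]{del} to the others gives
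\begin{align}
\label{orth} \langle[\cL],[\cL']\rangle=\gamma_1^\nu+\cdots+\gamma_m^\nu+O(q^{-\half}),\qquad|\gamma_i|=1,
\end{align}
where $m$ is the dimension of the space of geometric homomorphisms $\cL'\to\cL$. By Dirichlet's approximation theorem, the limit superior of the absolute value of \eqref{orth} is $m$.

We call $\cL$ an \emph{atom} if it is geometrically irreducible. Then $\|[\cL]\|\to1$. Shrinking $Y$ to a dense open subset changes $[\cL]$ by $o(1)$ in norm, and we do this freely. By counting points and \eqref{orth}, if two atoms on $Y$ and $Y'$ satisfy $\langle[\cL],[\cL']\rangle\not\to0$, then $Y\cap Y'$ is dense in both varieties and the atoms are geometrically isomorphic there.

\begin{lemma}\label{decomp}
Let $v$ be a trace function on $\cM_j$, where $j\le d$.

(i) There are atoms $\cL_i$ and power sums $\omega_i$, finite in number, such that for good $\nu$,
\[
v=\sum_i\omega_iF_j^*[\cL_i],\qquad\sum_i|\omega_i|^2=(1+o(1))\|v\|^2.
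\]
After replacing $K$ by a finite extension, we can arrange this for all $\nu$.

(ii) Suppose that for each atom $\cL$ we have $\langle v,F_j^*[\cL]\rangle\to0$ for good $\nu$. Then $\|v\|\ll q^{-\half}$ for good $\nu$.
\end{lemma}

\begin{proof}
Partition $\mathbb{A}^d$ into smooth connected locally closed strata over $K$ on which the sheaves defining $F_jv$ are lisse. Replace these sheaves by their irreducible constituents, which are pure by \cite[3.4.1(ii)]{del}. A stratum with $m>1$ geometric components has no points when $m\nmid\nu$. By Clifford theory, an irreducible lisse sheaf which is geometrically reducible is induced from a constant field extension of some degree $m>1$, so its traces vanish when $m\nmid\nu$. Both kinds of term can therefore be discarded for good $\nu$, and neither occurs after a suitable extension of $K$.

Two geometrically isomorphic constituents now differ by a constant twist. Collecting them, we get $F_jv=\sum\omega_i[\cL_i]$, where the $[\cL_i]$ are asymptotically orthonormal by \eqref{orth}. Applying $F_j^*$ gives (i).

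In (ii) we have $\|v\|^2=\sum\overline{\omega_i}\langle v,F_j^*[\cL_i]\rangle=o(\|v\|)$ for good $\nu$. So each $\omega_i$ tends to zero, and $(*)$ gives $\omega_i\ll q^{-\half}$.
\end{proof}

\subsection{A zero-one law}
An atom is either essentially a Dirichlet polynomial of degree $j$, or essentially orthogonal to all of them.

\begin{lemma}\label{zeroone}
For any atom $\cL$ and any $j\le d$, the norm $\|F_j^*[\cL]\|$ tends to $0$ or to $1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the trace function of $\cL$. Then
\[
\|F_j^*[\cL]\|^2=q^{-d-\dim Y}\sum_{f\in\cM_j}\ \sum_{\chi,\chi'\in Y(\F_q)}\tau(\chi)\overline{\tau(\chi')}\,\overline{\chi(f)}\chi'(f).
\]
The summand is the trace function of a single sheaf. So this is a power sum $\sum m_\gamma\gamma^\nu$, with distinct $\gamma$ and \emph{integers} $m_\gamma$. It lies in $[0,1+o(1)]$, so no term has $|\gamma|>1$. Its mean over $\nu$ is $m_1$. Its mean square is $\sum_{|\gamma|=1}m_\gamma^2$, and this cannot exceed the mean. Hence $m_1\in\{0,1\}$, and $m_\gamma=0$ for all other $\gamma$ on the unit circle.
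\end{proof}

If the limit is $1$, we say that $\cL$ has \emph{level} $j$. Since $F_jF_j^*$ is an orthogonal projection, this means that
\begin{align}
\label{level} F_jF_j^*[\cL]=[\cL]+o(1).
\end{align}
The property is unaffected by shrinking $Y$, extending $K$, or replacing $\cL$ by a geometrically isomorphic atom.

\subsection{Independence from two moments}
Call an atom $\cB$ on $Y$ \emph{basic} if $Y\subset\Prim$ and $V_\rho\otimes\cB$ is geometrically irreducible for every irreducible algebraic representation $\rho$ of $GL_n$. Below, $\End$ refers to geometric endomorphisms of sheaves on $Y$.

\begin{lemma}\label{rigid}
Let $\cL$ be an atom on $Y\subset\Prim$. If $\dim\End(V^{\otimes m}\otimes\cL)\le m!$ for $m=1$ and $m=4$, then $\cL$ is basic.
\end{lemma}

\begin{proof}
View $V$ and $\cL$ as representations of the geometric fundamental group of $Y$. Let $\Gamma$ be the Zariski closure of its image in $GL(V)\times GL(\cL)$. By semisimplicity, $\Gamma$ is reductive.

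Guralnick and Tiep \cite[Theorem 1.4]{gt} proved that if $\dim V\ge5$, then a closed subgroup of $GL(V)$ with reductive identity component, whose commutant on $V^{\otimes4}$ has dimension at most $24$, contains $SL(V)$. We have $n\ge5$ and $\dim\End(V^{\otimes4})\le\dim\End(V^{\otimes4}\otimes\cL)\le24$. So the image of $\Gamma$ in $GL(V)$ contains $SL(V)$. Hence exactly one simple ideal $\mathfrak s$ of the Lie algebra of $\Gamma$ acts non-trivially on $V$. It maps isomorphically onto $\mathfrak{sl}(V)$, and by uniqueness it is normalized by $\Gamma$.

Let $x_i$ and $y_i$ be dual bases of $\mathfrak s$ for the Killing form. The endomorphism $\sum x_i\otimes y_i$ of $V\otimes\cL$ commutes with $\Gamma$, so it is a scalar by the case $m=1$. It has trace zero, so it vanishes. The $x_i$ are linearly independent on $V$, and therefore every $y_i$ acts as zero on $\cL$.

Thus $\mathfrak s$ acts irreducibly on $V_\rho$ and trivially on $\cL$. An endomorphism of $V_\rho\otimes\cL$ commuting with $\Gamma$ then has the form $1\otimes B$, and $B$ is a scalar because $\cL$ is irreducible. As $V_\rho\otimes\cL$ is semisimple, it is irreducible.
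\end{proof}

\begin{lemma}\label{indep}
Let $\cB$ and $\cB'$ be basic atoms. Let $\Phi$ be a linear combination of irreducible characters of $U(n)$ which is homogeneous of degree $w$, where $|w|<n$. Then
\[
\langle\Phi(\Theta)[\cB],[\cB']\rangle=\langle[\cB],[\cB']\rangle\int_{U(n)}\Phi\,dU+o(1).
\]
\end{lemma}

\begin{proof}
We may suppose that $\Phi$ is the character of a non-trivial irreducible representation $\rho$. Since $\det^m$ has degree $mn$, we have $\dim\rho>1$. By Pieri's rule, the tensor product of $\rho$ with the standard representation is then reducible. If the left hand side did not tend to zero, the atoms $V_\rho\otimes\cB$ and $\cB'$ would be geometrically isomorphic on a common dense open set. This would make $V\otimes\cB'$ reducible, a contradiction.
\end{proof}

\subsection{Removing the prime sums}

\begin{proposition}\label{structure}
Let $\cL$ be an atom of level $j\le d-4$. After shrinking $Y$, we have $\cL\cong V_\mu\otimes\cB$ over $K$, where $|\mu|\le j$ and $\cB$ is a basic atom of level $j-|\mu|$.
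\end{proposition}

\begin{proof}
We use induction on $j$, for all $K$ at once. The imprimitive characters carry only $1/q$ of the squared norm of any vector in the image of $F_j$. So by \eqref{level}, $Y$ meets $\Prim$, and we may suppose that $Y\subset\Prim$. Let $\alpha=F_j^*[\cL]$. We first find a geometric isomorphism. For this purpose we extend $K$ so that, if $j\ge1$, Lemma \ref{decomp}(i) holds for $v=c_1^*\alpha$ and all $\nu$.

Suppose that $c_1^*\alpha\to0$, as is automatic when $j=0$. For $m\le4$, the map $F_{j+m}$ is an isometry. So \eqref{level}, \eqref{mult} and \eqref{vac} give
\[
\|[V^{\otimes m}\otimes\cL]\|^2=\|P_1(\Theta)^mF_j\alpha\|^2+o(1)\le\|c_1^m\alpha\|^2+o(1)=m!+o(1).
\]
By \eqref{orth} and Lemma \ref{rigid}, $\cL$ is basic, and we take $\mu$ to be empty.

Otherwise, by Lemma \ref{decomp}(i) there is an atom $\cL'$ with $\langle\alpha,c_1F_{j-1}^*[\cL']\rangle\not\to0$. It has level $j-1$ by Lemma \ref{zeroone}. By induction, $\cL'\cong V_{\mu'}\otimes\cB$, where $\cB$ is basic of level $j-1-|\mu'|$. Now \eqref{mult2} and \eqref{level} give
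\[
\langle[\cL],[V\otimes V_{\mu'}\otimes\cB]\rangle\not\to0.
\]
By Pieri's rule, the second sheaf is a direct sum of atoms $V_\mu\otimes\cB$ with $|\mu|=|\mu'|+1$. So $\cL$ is geometrically isomorphic to one of them on a dense open set.

It remains to return to the original field. Intersecting the open set with its conjugates, we may suppose that it is defined over $K$. The sheaf $V_\mu^\vee\otimes\cL$ is defined over $K$. By Schur's lemma, it is geometrically the sum of one copy of $\cB$ and of irreducible sheaves $V_\rho\otimes\cB$ of larger rank. That copy of $\cB$ is therefore stable under the arithmetic fundamental group, and defines a basic atom $\cB_0$ over $K$ of level $j-|\mu|$. The evaluation map $V_\mu\otimes\cB_0\to\cL$ is a non-zero map of irreducible sheaves, so it is an isomorphism.
\end{proof}

\subsection{Evaluating the moment for atoms}
Let $\cB$ be a basic atom of level $i\le d-4$, and let $\beta=F_i^*[\cB]$. We claim that
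\begin{align}
\label{killed} c_r^*\beta\to0\quad\text{for good $\nu$, for every $r\ge1$.}
\end{align}
We may suppose that $r\le i$. By Lemmas \ref{decomp}(ii) and \ref{zeroone}, it suffices to test against $F_{i-r}^*[\cL']$, where $\cL'$ has level $i-r$. Write $\cL'\cong V_\mu\otimes\cB'$ by Proposition \ref{structure}. Then \eqref{mult2} and \eqref{level} give
\[
\langle c_rF_{i-r}^*[\cL'],\beta\rangle=\langle(P_rs_\mu)(\Theta)[\cB'],[\cB]\rangle+o(1).
\]
This tends to zero by Lemma \ref{indep}, since $P_rs_\mu$ is homogeneous of degree between $1$ and $i$. That proves \eqref{killed}.

Next we show that for any two atoms,
\begin{align}
\label{key} \langle DF_j^*[\cL],F_{j'}^*[\cL']\rangle\to0\quad\text{for good $\nu$.}
\end{align}
As $D$ is bounded, we may suppose that $\cL$ and $\cL'$ have levels $j$ and $j'$. Write $\cL\cong V_\mu\otimes\cB$ and $\cL'\cong V_{\mu'}\otimes\cB'$. Put $i=j-|\mu|$ and $i'=j'-|\mu'|$, and let $\beta=F_i^*[\cB]$ and $\beta'=F_{i'}^*[\cB']$. We regard $\beta$ and $\beta'$ as vectors in $\ell^2(\cM)$, so that they are orthogonal if $i\ne i'$.

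The function $\Phi=\phi_{j'-j}s_\mu\overline{s_{\mu'}}$ is homogeneous of degree $i'-i$, and $|i'-i|<n$. Its integral is zero if $i\ne i'$, and is $\int\phi s_\mu\overline{s_{\mu'}}\,dU$ if $i=i'$. By \eqref{level} and Lemma \ref{indep}, the first term of $D$ therefore contributes
\begin{align}
\label{both} \langle\Phi(\Theta)[\cB],[\cB']\rangle+o(1)=\langle\beta,\beta'\rangle\int_{U(n)}\phi\,s_\mu\overline{s_{\mu'}}\,dU+o(1).
\end{align}
For the second term, \eqref{mult2} gives $F_js_\mu(c)\beta=[\cL]+o(1)$. Hence $F_j^*[\cL]=s_\mu(c)\beta+o(1)$, and similarly for $\cL'$. By \eqref{killed} and \eqref{vac}, for good $\nu$ we have
\[
\langle M(c)s_\mu(c)\beta,s_{\mu'}(c)\beta'\rangle=\langle\beta,\beta'\rangle\langle Ms_\mu,s_{\mu'}\rangle+o(1).
\]
By \eqref{Mform} this agrees with \eqref{both}, and \eqref{key} follows.

\subsection{Arbitrary coefficients}\label{secarb}
By \eqref{key} and Lemma \ref{decomp}(ii), we have $\|DF_j^*[\cL]\|\ll q^{-\half}$ for each atom $\cL$ and good $\nu$. By Lemma \ref{decomp}(i), it follows that $\|Dv\|\ll q^{-\half}\|v\|$ for each trace function $v$ on $\cM_j$ and large good $\nu$. The same argument applies to $D^*$.

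Let $f\in\cM_j$ have coefficients in $K$, so that its indicator function $\delta_f$ is a trace function. Fix $l\ge1$. Applying the last bound $2l$ times gives
\begin{align}
\label{iter} \Sigma_f(\nu):=\langle(D^*D)^l\delta_f,\delta_f\rangle\ll q^{-l}\quad\text{for good $\nu$.}
\end{align}

We now make this uniform. Each $\phi_w$ is a polynomial in the $Z_r(U)$ and their conjugates, and $Z_r(\Theta_\chi)=q^{-r/2}\sum_{g\in\cM_r}\chi(g)$. Moreover,
\[
\summ_\chi\chi(g_1)\overline{\chi(g_2)}=q^d\,1_{g_1^*\equiv g_2^*\bmod u^{d+1}}-q^{d-1}\,1_{g_1^*\equiv g_2^*\bmod u^d}.
\]
Also, $M(c)$ is a polynomial in the $Z_r(c)$ and their adjoints. Expanding everything, we get
\[
\Sigma_f(\nu)=\sum_ib_i\,q^{e_i/2}\,\#X_i(\F_q),
\]
where the $X_i$ are affine schemes over $K$. The number of terms, the coefficients $b_i$ and the integers $e_i$ are bounded in terms of $d$, $\phi$ and $l$. So are the number of variables of each $X_i$, and the number and degrees of its defining equations. By \cite{katbetti}, the sum of the compactly supported Betti numbers of such a scheme is bounded in terms of these data, independently of the field. Therefore $\Sigma_f(\nu)$ is a power sum $\sum b_i'\gamma_i^\nu$ with $\sum|b_i'|\le C$, where $C=C(d,\phi,l)$.

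By \eqref{iter} and $(*)$, the terms with $|\gamma_i|>q_0^{-l}$ cancel at $\nu=1$. Hence $|\Sigma_f(1)|\le Cq_0^{-l}$. Over the field $K$ itself, we conclude that
\[
\|D\|^{2l}\le\tr(D^*D)^l=\sum_f\Sigma_f(1)\le Cq_0^{d-l}.
\]
Taking $l>d/(2\epsilon)$ proves \eqref{goal}, and with it Theorem \ref{general}.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\subsection{The second moment}
Let $\phi(U)=|\det(1-U)|^2$. The logarithm in \eqref{thmline} equals $d-\deg h'-\deg k'$. So we must show that $\kappa_\phi(\lambda,\mu)=d-|\lambda|-|\mu|$ for $|\lambda|,|\mu|\le N$. By \eqref{symbol} and \eqref{Mform}, this amounts to the identity
\begin{align}
\label{pieri} \sum_{a,b\ge0}(d-a-b)\langle Z_a^*s_\mu,Z_b^*s_{\mu'}\rangle=\int_{U(n)}|\det(1-U)|^2s_\mu\overline{s_{\mu'}}\,dU
\end{align}
for $|\mu|,|\mu'|\le N$. Let $p_1\ge p_2\ge\cdots$ and $p_1'\ge p_2'\ge\cdots$ be the column lengths of $\mu$ and $\mu'$. Put
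\[
m=\max(p_1,p_1'),\qquad I_i=\mathbb{Z}\cap[\max(p_{i+1},p_{i+1}'),\min(p_i,p_i')]\quad(i\ge1).
\]
We apply Pieri's rule to both sides of \eqref{pieri}, and remove the common sign $(-1)^{|\mu|+|\mu'|}$.

The right hand side counts the partitions with at most $n$ rows which are obtained from each of $\mu$ and $\mu'$ by adding a vertical strip. Their first column has any length in $[m,n]$, and their $(i+1)$-th column has any length in $I_i$. So the count is $(d-m)\prod_i\#I_i$.

The left hand side is the sum of $d-|\mu|-|\mu'|+2|\sigma|$ over the partitions $\sigma$ which are obtained from each of $\mu$ and $\mu'$ by removing a vertical strip. The $i$-th column of $\sigma$ has any length in $I_i$. If some $I_i$ is empty, both sides vanish. Otherwise the average of $2|\sigma|$ is the sum of the endpoints of all the $I_i$, which is $|\mu|+|\mu'|-m$. So this side also equals $(d-m)\prod_i\#I_i$. This proves Theorem \ref{main}.

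\subsection{Extremal twists}
For $S\in\cS_N$ we have $\int|S|^2dU=\langle S,S\rangle$, since $N\le n$. By \eqref{Mform}, the form of $m_+-M$ is positive semi-definite on $\cS_N$. We write it as $\sum_i|\langle S,S_i\rangle|^2$ with $S_i\in\cS_N$. Let $\#\lambda$ denote the number of parts of $\lambda$. By Taylor's formula, the operator
\[
\Omega=\sum_{|\lambda|\le N}\frac{(-1)^{\#\lambda}}{z_\lambda}P_\lambda P_\lambda^*
\]
sends each element of $\cS_N$ to its constant term. So $R_i=\Omega S_i^*$ sends $S$ to $\langle S,S_i\rangle$, and the operators $m_+-M$ and $\sum R_i^*R_i$ have the same form on $\cS_N$. By \eqref{symbol}, they have the same coefficients in \eqref{normal} for $|\lambda|,|\mu|\le N$. The other coefficients do not affect the form on vectors $\alpha$ supported in degrees at most $N$. Hence
\[
m_+\|\alpha\|^2-\langle M(c)\alpha,\alpha\rangle=\sum_i\|R_i(c)\alpha\|^2+O(q^{-\half}\|\alpha\|^2).
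\]
With \eqref{lhs} and \eqref{goal}, this gives the upper bound in Corollary \ref{cor}.

To attain it, let $S$ be extremal and take $\alpha=S(c)\delta_1$. Then $a_h$ is a linear combination of the $\Lambda_\lambda(h)$, so it is a factorization function. Since $c_r^*\delta_1=0$, rearranging as in Section \ref{secmain} gives $\|\alpha\|^2=\langle S,S\rangle+O(q^{-\half})$ and $\langle M(c)\alpha,\alpha\rangle=\langle MS,S\rangle+O(q^{-\half})$. The statement for $m_-$ follows on replacing $\phi$ by $-\phi$.

\subsection{Failure at $N=d-1$}\label{sharp}
Let $d\ge5$ be odd. Put $a_h=|h|^{\frac14}$ if $h\in\cM_n$ is a polynomial in $x^2$, and $a_h=0$ otherwise. Then $\|a\|=1$. In the main term of \eqref{thmline}, there are at most $q^{n/2+i}$ pairs with $\deg h'=\deg k'=2i$, and each contributes $O_d(q^{-n/2-2i})$. So the main term is $d+O_d(q^{-1})$.

The elements $h^*$ form a subgroup $G^+\subset G$ of order $q^{n/2}$. Let $\mathcal X$ be the group of the $q^{(d+1)/2}$ characters which are trivial on $G^+$. Then $|A|^2=q^{n/2}1_{\mathcal X}$, so the left hand side of \eqref{thmline} equals
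\[
\sum_{j=0}^n\frac1{\#\mathcal X}\summ_{\chi\in\mathcal X}\ \frac{1}{q^j}\Big|\sum_{f\in\cM_j}\chi(f)\Big|^2.
\]
By the functional equation, the terms $j$ and $n-j$ are equal. For $j\le n/2$ we may include the imprimitive characters at a cost of $O_d(q^{-1})$. Indeed, they form a proportion $1/q$ of $\mathcal X$, the non-trivial ones have bounded summands by Weil's theorem, and the trivial one contributes $q^j/\#\mathcal X$. The completed average is
\[
q^{-j}\,\#\{(f,g)\in\cM_j^2:\ f^*/g^*\in G^+\}.
\]
This is always at least $1$. For $j=2$ it is at least $2-q^{-1}$, because of the pairs $(x^2+y,x^2+z)$. So the twisted moment is at least $d+1-O_d(q^{-1})$, and \eqref{thmline} fails.

\end{document}
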